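\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\kb}{\overline k}
\newcommand{\ks}{{}^*k}
\newcommand{\eb}{\overline\eta}
\newcommand{\xb}{\overline x}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
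\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\cst}{\mathrm{cst}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nrd}{Nrd}

\begin{document}
\title[Points of bounded degree and degenerate fibres]{N\'eron--Severi groups in positive characteristic: points of bounded degree and degenerate fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a smooth projective family over a finitely generated field of characteristic $p$, Ambrosi proved that the Picard rank does not jump at Galois-generic points. Over a curve, and under a condition on the monodromy, he deduced that it jumps at only finitely many rational points. We improve both statements. For points of any bounded degree on a curve, and without that condition, we show that the jumps are confined to finitely many Frobenius orbits; under the condition they are finite in number. We then prove a specialization theorem for arbitrary proper morphisms and arbitrarily singular fibres. It comes from a bound on Brauer classes which holds for all primes at once, including $p$.
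\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Conventions}
Throughout, $p\neq\ell$ are primes and $\F$ is an algebraic closure of $\F_p$. Varieties are reduced, separated and of finite type over a field. The generic point of an irreducible base $X$ is $\eta$, and $\xb$ is a geometric point above $x\in X$. For a field $L$ put $G_L=\Aut(\overline L/L)$. We abbreviate $H^2(Z,\Ql(1))$ to $H^2(Z)$, and $\Br(Z)$ is the torsion subgroup of $H^2(Z,\mathbb G_m)$. For $Z$ smooth and proper over a finitely generated field $k$, the Tate conjecture $T(Z,\ell)$ says that the classes in $H^2(Z_{\kb})$ fixed by an open subgroup of $G_k$ lie in $\NS(Z_{\kb})\otimes\Ql$.

\subsection{Summary}
The work of Ambrosi \cite{Amb} on Picard ranks in families has two halves. One is a criterion for the rank not to jump. The other says that, on a curve, almost all rational points meet the criterion, provided the monodromy satisfies a condition called LU.

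Theorem \ref{A} extends the second half to points of bounded degree and removes the LU condition. Infinitely many jumps can then occur, and we show that Frobenius accounts for all but finitely many of them. Theorem \ref{B} extends the first half to all proper morphisms and all fibres. It is deduced from Theorem \ref{C}, which also covers torsion and $p$-adic coefficients.

\subsection{Generic points}\label{generic}
Let $k$ be an infinite finitely generated field of characteristic $p$, let $X$ be a smooth geometrically connected $k$-variety, and let $f:Y\to X$ be smooth and proper. Denote by
$$\Pi\subseteq\widetilde\Pi\subseteq\Pi_\eta$$
the images of $\pi_1(X_{\kb})$, $\pi_1(X_{k\F})$ and $\pi_1(X)$ in $\mathrm{GL}(H^2(Y_{\eb}))$, and by $\Pi_x\subseteq\Pi_\eta$ the image of $G_{k(x)}$. The point $x$ is \emph{Galois-generic} if $\Pi_x$ is open in $\Pi_\eta$. It is \emph{$\NS$-generic} if $\NS(Y_{\xb})$ and $\NS(Y_{\eb})$ have the same rank.

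By \cite[1.3.9, 3.4.1]{Del} the Lie algebra $\g=\Lie\widetilde\Pi$ is semisimple. Hence it is a sum of ideals
$$\g=\g^{\geo}\oplus\g^{\cst},\qquad \g^{\geo}=\Lie\Pi .$$
The \emph{LU condition} asks that no simple ideal of $\g^{\geo}$ be isomorphic to an ideal of $\g^{\cst}$.

\begin{fact}[{\cite[Theorem 1.4.2.2, Corollary 1.7.1.3]{Amb}}]\label{ambrosi}
\leavevmode
\begin{enumerate}
\item If $f$ is projective, Galois-generic points are $\NS$-generic. For proper $f$ this holds on a dense open subset of $X$.
\item If $X$ is a curve and LU holds, only finitely many $x\in X(k)$ fail to be $\NS$-generic.
\end{enumerate}
\end{fact}

Part (2) uses an open image theorem of Tamagawa. In characteristic zero, (1) is due to Andr\'e \cite{And}, and Cadoret and Tamagawa \cite{CT1,CT2} proved (2) for points of any bounded degree, without LU. In characteristic $p$ the statement available so far concerns rational points and assumes LU; see \cite[\S2.2]{CP}.

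\subsection{Points of bounded degree}
Finiteness fails without LU. In Ellenberg's example \cite[Remark 1.7.1.4]{Amb}, $Y$ is the product of a varying elliptic curve and a fixed one with $j$-invariant $j_0\in k-\F$. The rank jumps at the points $j=j_0^{p^n}$. We prove that every counterexample has this shape.

Let $X$ be a curve. After a finite \'etale cover we may assume that the Zariski closure of $\Pi_\eta$ is connected. Then $\pi_1(X)$ preserves each simple ideal $\s$ of $\g$, and we get a representation $\rho_\s:\pi_1(X)\to\Aut(\s)$.

\begin{definition}
A simple ideal $\s\subseteq\g^{\geo}$ is \emph{isotrivial}, with \emph{parameter} $u\in k(X)-k$, if over some finite extension of $k\F(X)$ the representation $\rho_\s$ is pulled back from a Galois representation of a finite extension of $\F(u)$.
\end{definition}

In geometric terms, $\rho_\s$ comes from a curve over $\F$.

\begin{theorem}\label{A}
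Let $X$ be a curve and assume that the Zariski closure of $\Pi_\eta$ is connected. Let $\s_1,\dots,\s_r$, with $r\geq0$, be the isotrivial simple ideals of $\g^{\geo}$ that are isomorphic to an ideal of $\g^{\cst}$. Choose parameters $u_1,\dots,u_r$ for them.

For every $d\geq1$ there are finite sets $S\subseteq X(\kb)$ and $\Sigma\subseteq\kb$, and an integer $B$, such that each $x\in X(\kb)-S$ with $[k(x):k]\leq d$ satisfies at least one of the following:
\begin{enumerate}
\item $x$ is $\NS$-generic and $[\Pi_\eta:\Pi_x]\leq B$;
\item $u_i(x)=c^{p^n}$ for some $i$, some $c\in\Sigma$ and some $n\geq0$.
\end{enumerate}
\end{theorem}

\subsection{Degenerate fibres}
Let $Z$ be a proper scheme over an algebraically closed field. Call $\xi\in H^2(Z)$ \emph{algebraic} if its pullback to every smooth proper $Z'\to Z$ lies in $\NS(Z')\otimes\Ql$. It is enough to test one surjective $Z'\to Z$. Indeed, any other test variety has a smooth alteration that factors through $Z'$, and one can push forward from it. So the notion is stable under extension of the ground field, and it is the usual one for smooth $Z$.

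\begin{theorem}\label{B}
Let $f:Y\to X$ be a proper morphism of varieties over an algebraically closed field of characteristic $p$, with $X$ irreducible. Let $\xi\in H^0(X,R^2f_*\Ql(1))$. If $\xi_{\xb}$ is algebraic for one $x\in X$, then $\xi_{\eb}$ is algebraic.
\end{theorem}

No condition is placed on the singularities of $Y$ or $Y_x$. The hypothesis concerns the components of $Y_{\xb}$ one at a time, with no gluing.

Theorem \ref{B} contains Fact \ref{ambrosi}(1), for proper $f$ and at every point. Indeed, at a Galois-generic point each divisor class extends to a section of $R^2f_*\Ql(1)$ over a finite \'etale cover of $X_{\kb}$.

\begin{theorem}\label{C}
Let $f:Y\to X$ be a morphism of proper varieties over an algebraically closed field of characteristic $p$, with $X$ irreducible and $Y_\eta$ smooth. For every $x\in X$, the image of
$$\ker\big(\Br(Y)\to\Br(Y_{\xb})\big)$$
in $\Br(Y_{\eb})$ has finite exponent.
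\end{theorem}

The closest published results are crystalline, and concern classes with coefficients in $\Q$. Morrow \cite[Theorem 1.4]{Mor} treats smooth projective families, and Lazda and P\'al \cite{LP} treat semistable fibres. They also show that the statement with coefficients in $\Q_p$ is false over a power series ring. Our proof is global and uses neither result.

\subsection{Strategy}
\subsubsection{Bounded degree}
As in \cite{CT1,CT2}, exceptional points lift to covers of $X$ of large gonality, to which one applies the Mordell--Lang theorem. In characteristic $p$ that theorem leaves sums of Frobenius orbits. We collect a sequence of exceptional points into one point over an ultrapower of $\kb$. All its lifts then have bounded degree over a compositum of independent copies of $\kb$. This forces a simple factor of the monodromy to be defined over one of the copies.

\subsubsection{Degenerate fibres}
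Lieblich, Maulik and Snowden \cite{LMS} used twisted sheaves to study the Tate conjecture for K3 surfaces. We combine twisted sheaves with the method of auxiliary sections along an ample subvariety, in the tradition of \cite{Har,Bost}.

By the pigeonhole principle, a bounded multiple of the Brauer class has a twisted line bundle of very small numerical class on $Y_x$. We approximate this bundle on a family of ample curves, and thicken it by Frobenius. The many sections near $Y_x$ force a section on the thickened generic curve. Such a section bounds the index of the class.

\subsection{Applications}
\subsubsection{Counting the jumps}
In the first two corollaries the notation is that of Section \ref{generic} and $X$ is a curve.

\begin{corollary}\label{count}
Fix $d\geq1$.
\begin{enumerate}
\item If LU holds, all but finitely many points of degree $\leq d$ are $\NS$-generic.
\item Let $k$ have transcendence degree one. Then, with or without LU, the number of points of degree $\leq d$ and logarithmic height $\leq h$ that are not $\NS$-generic is $O(\log h)$.
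\end{enumerate}
\end{corollary}

Ellenberg's example shows that the order of growth in (2) is optimal.

\subsubsection{Uniform boundedness}
The next statement is proved in \cite{Amb} for $d=1$, following \cite{CC}.

\begin{corollary}\label{uniform}
Assume LU, and assume $T(Y_x,\ell)$ for all closed points $x$. For every $d$, the order of $\Br(Y_{\xb})[\ell^\infty]^{G_{k(x)}}$ is bounded on the points of degree $\leq d$.
\end{corollary}

\subsubsection{Tate classes and bad reduction}
\begin{corollary}\label{tate}
Let $k$ be finitely generated of characteristic $p$, and let $X$ be a smooth geometrically connected $k$-variety. Let $f:Y\to X$ be proper, with $Y$ regular and $Y_\eta$ smooth. Suppose that for some $x\in X$ and some finite extension $k'$ of $k(x)$ there is a surjection $Z\to Y_x\otimes k'$, where $Z$ is smooth and projective over $k'$ and satisfies $T(Z,\ell)$. Then
$$H^2(Y_{\eb})^{G_{k(\eta)}}\subseteq\NS(Y_{\eb})\otimes\Ql.$$
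\end{corollary}

\subsubsection{$p$-adic coefficients}
\begin{corollary}\label{padic}
Let $k$ be algebraically closed of characteristic $p$, and let $f:Y\to X$ be a surjection of irreducible projective $k$-varieties with $Y$ smooth. Let $U\subseteq X$ be a smooth open subset over which $f$ is smooth, and let $x\in U(k)$. If $\xi\in H^2_{\mathrm{crys}}(Y)_\Q^{F=p}$ restricts to an element of $\NS(Y_x)\otimes\Q_p$, then $\xi|_{Y_x}$ is the restriction of an element of $\Pic(Y)\otimes\Q_p$.
\end{corollary}

\begin{remark}
We do not prove the Tate conjecture for divisors: Corollary \ref{tate} needs one fibre on which it is known. We also have no analogue of Theorem \ref{A} for $\dim X>1$.
\end{remark}

\subsection{Organization of the paper}
Part \ref{one} proves Theorem \ref{A} and deduces Theorem \ref{B} from Theorem \ref{C}. Part \ref{two} proves the corollaries. Part \ref{three} proves Theorem \ref{C}; from what precedes it uses only Lemma \ref{test}.

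\part{Proofs of the main theorems}\label{one}

\section{Gonality in $\ell$-adic towers}
The following argument adapts those of \cite{CT1,CT2}.

\begin{proposition}\label{gonality}
Let $C$ be a smooth connected curve over an algebraically closed field of characteristic $p$. Let $U_0$ be a quotient of $\pi_1(C)$ which is a pro-$\ell$ Lie group with semisimple Lie algebra. Let $U_0\supset U_1\supset\cdots$ be open subgroups, each of index $\ell$ in the previous one. Then the gonality of the corresponding covers $C_n$ tends to infinity.
\end{proposition}

\begin{proof}
\emph{Step 1: A tower of bounded genus.} Suppose not, and let $F_n$ be the function field of $C_n$. Let $e$ be the least integer such that, for some $g_0$, infinitely many $F_n$ have a subfield of index $e$ and genus $\leq g_0$. Fix such a $g_0$.

The compositum of two distinct such subfields has index $<e$. It has bounded genus by Castelnuovo's inequality \cite[3.11.3]{Sti}. By minimality of $e$, for large $n$ such a subfield $L_n\subseteq F_n$ is therefore unique if it exists. Also by minimality, it is not contained in $F_{n-1}$. So $\Gal(F_n/F_{n-1})\simeq\Z/\ell$ acts faithfully on $L_n$. The fixed field has index $e$ in $F_{n-1}$ and genus $\leq g_0$.

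After dropping finitely many terms, we get a tower $L_0\subset L_1\subset\cdots$ of cyclic extensions of degree $\ell$, of bounded genus, with $F_n=F_0\otimes_{L_0}L_n$. Let $\Gamma$ be the group of its Galois closure. It is pro-$\ell$, and it has an open subgroup which is a quotient of $U_0$. So it is a Lie group with semisimple Lie algebra. Only finitely many places of $L_0$ ramify, because this is so over $F_0$.

\emph{Step 2: Riemann--Hurwitz.} Let $\Gamma_n$ be the subgroup fixing $L_n$ and let $\Delta=\bigcap\Gamma_n$. The largest subgroup $\Delta_n$ of $\Delta$ that is normal in $\Gamma_n$ increases with $n$. An increasing chain of closed subgroups of a compact $\ell$-adic Lie group stabilizes. Replacing $\Gamma$ by $\Gamma_n/\Delta_n$ for large $n$, we may assume that all $\Delta_n$ are trivial.

For $\gamma\neq1$, the analytic set $\{g\in\Gamma:g^{-1}\gamma g\in\Delta\}$ then has empty interior. Indeed it is stable under right multiplication by $\Delta$, so otherwise it would contain a coset of some $\Gamma_n$. Hence it has measure zero. So the proportion of points of $\Gamma/\Gamma_n$ fixed by $\gamma$ tends to $0$.

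It follows that, for an inertia group $I$, the number of $I$-orbits on $\Gamma/\Gamma_n$ divided by $[\Gamma:\Gamma_n]$ tends to $1/|I|$. The tame Riemann--Hurwitz formula gives in the limit
$$2g(L_0)-2+\sum_j\big(1-1/|I_j|\big)=0,$$
the sum being over the ramified places. The orbifold groups with such a signature are virtually abelian. By the structure of the tame fundamental group \cite[XIII, 2.12]{SGA1}, so is $\Gamma$. But $\Gamma$ is infinite with semisimple Lie algebra, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{A}}

\subsection{Ultrapowers and Frobenius}
Fix a non-principal ultrafilter on $\mathbb N$; ``almost all'' refers to it. Write ${}^*L$ for the ultrapower of a field $L$. The field $\Omega={}^*\kb$ is algebraically closed, and all composita and algebraic closures below are taken in it.

A sequence $\nu=(n_m)$ of integers $\geq0$ gives an embedding
$$\phi_\nu:\kb\to\Omega,\qquad c\mapsto(c^{p^{n_m}})_m .$$
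Let $E_\nu$ be its image. Let $\cK$ be the compositum of all the $E_\nu$. It contains $\kb$.

\begin{fact}\label{ML}
Let $A$ be an abelian variety over $\kb$, let $W\subseteq A$ be closed, and let $\Gamma\subseteq A(\kb)$ be a finitely generated subgroup.
\begin{enumerate}
\item \cite[Theorem 1.1]{Hru} Suppose $W$ is irreducible and $W\cap\Gamma$ is dense in it. Then $W=c+h^{-1}(W_{0,\kb})$, where $h:A_1\to A_{0,\kb}$ is a homomorphism defined on an abelian subvariety $A_1\subseteq A$, and $W_0$ is a subvariety of an abelian variety $A_0$ over $\F$.
\item \cite[Theorem B]{MS} Suppose $A$ is defined over a finite field, with Frobenius $F$, and $F\Gamma\subseteq\Gamma$. Then $W\cap\Gamma$ is a finite union of sets
$$\Big\{a_0+\sum_{i=1}^tF^{r_in_i}a_i:n_i\geq0\Big\}+\Gamma',$$
with $a_i\in A(\kb)$, $r_i\geq1$ and $\Gamma'$ a subgroup of $\Gamma$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{ultra}
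\leavevmode
\begin{enumerate}
\item The distinct fields among the $E_\nu$ are algebraically independent over $\F$.
\item The map $G_{\ks}\to G_{\phi_\nu(k)}$ is surjective.
\item Let $W$ be a closed subvariety of an abelian variety $A$ over $\kb$, containing no translate of a nonzero abelian subvariety. Then $W(\ks\,\kb)\subseteq W(\cK)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\nu-\nu'$ is bounded for almost all $m$, then $E_\nu=E_{\nu'}$. So consider sequences $\nu_0,\dots,\nu_s$ whose successive differences tend to $+\infty$ along the ultrafilter. Let $(t_j)$ be a transcendence basis of $k$. In a fixed nonzero polynomial in variables $T_{ij}$, substitute $T_{ij}=t_j^{p^{n_{i,m}}}$. For almost all $m$ distinct monomials stay distinct, so the result is nonzero.

(2) An irreducible separable polynomial over $k$ stays irreducible when its coefficients are raised to a $p$-power. By \L o\'s's theorem its image under $\phi_\nu$ is irreducible over $\ks$.

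(3) A point of $W(\ks\,\kb)$ is represented by a sequence $(w_m)$ in $W\cap A(k')$, for a finite extension $k'$ of $k$. The group $A(k')$ is finitely generated by Lang--N\'eron. Almost all $w_m$ lie in one component of the closure of $W\cap A(k')$. So we may assume $W$ is as in Fact \ref{ML}(1).

Then $h$ has finite kernel, and $h(W-c)$ contains no translate of a nonzero abelian subvariety. Apply Fact \ref{ML}(2) to it; the subgroups $\Gamma'$ are finite. For almost all $m$ we get $h(w_m-c)=a_0+\sum F^{n_{i,m}}a_i$, with the $a_i$ fixed.

Choose $h':A_{0,\kb}\to A_1$ with $h'h=[n]$, $n\geq1$, and points $a_i'$ with $na_i'=a_i$. Then $w_m$ differs from $c+h'(a'_0+\sum F^{n_{i,m}}a'_i)$ by an $n$-torsion point, which is the same for almost all $m$. Each $(F^{n_{i,m}}a'_i)_m$ is rational over some $E_\nu$. So $(w_m)$ is rational over $\cK$.
\end{proof}

\subsection{Fields of definition}
Consider $\ell$-adic representations of groups $G_L$, for $L\subseteq\Omega$ finitely generated over $\F$. Call two of them \emph{equivalent} if they become isomorphic over a common finitely generated extension. For such an extension $L'/L$ the map $G_{L'}\to G_L$ has open image, so having finite image is a property of the equivalence class. Say that a representation is \emph{defined over} an algebraically closed $E\subseteq\Omega$ if it is equivalent to one with $L\subseteq E$.

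\begin{lemma}\label{indep}
A representation defined over two fields that are algebraically independent over $\F$ has finite image.
\end{lemma}

\begin{proof}
Let $\rho_1$ and $\rho_2$ be equivalent representations of $G_{L_1}$ and $G_{L_2}$, with $L_1$ and $L_2$ independent. The map $G_{L_1L_2}\to G_{L_1}\times G_{L_2}$ is surjective. So, in suitable bases, $\rho_1(g_1)=\rho_2(g_2)$ on an open subgroup of the product. Take $g_2=1$.
\end{proof}

Let $x\in X(\Omega)$ lie above $\eta$, so that $k(X)\simeq k(x)\subseteq\Omega$. Put $K=k\F$, and view $\rho_\s$ as a representation of $G_{K(x)}$. Its image is infinite.

\begin{lemma}\label{descent}
Let $\s\subseteq\g^{\geo}$ be a simple ideal. Suppose that $\rho_\s$ is defined over a field $E$ algebraically independent from $\kb$. Then $\s$ is isotrivial, and $u(x)\in E$ for every parameter $u$.
\end{lemma}

\begin{proof}
Let $\rho_\s$ be equivalent to a representation $\rho'$ of $G_{L'}$, with $L'\subseteq E$. Enlarge $L'$ so that the image of $\rho'$ is torsion-free. By Lemma \ref{indep}, $x$ is algebraic over $KL'$. So the two representations are isomorphic over a finite extension $M$ of $KL'$.

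Choose smooth $\F$-varieties $T,T',D$ with function fields $K,L',M$. Choose a relative curve $\mathcal X\to T$ extending $X_K$, on which $\rho_\s$ is a lisse sheaf. After shrinking, there are a flat quasi-finite map $D\to T\times T'$, surjective onto $T'$, and a $T$-morphism $D\to\mathcal X$. Since $\rho'$ becomes unramified on $D$, its inertia groups along the divisors of $T'$ are finite, hence trivial. By purity $\rho'$ is a lisse sheaf on $T'$. The two sheaves are isomorphic on $D$.

Take $t\in T(\F)$ in the image of $D$, and a reduced component of $D_t$. This component is dominant and generically finite over $T'$, so its function field embeds in $E$ over $L'$. On it, $\rho'$ is pulled back from the curve $\mathcal X_t$. Hence $\rho_\s$ is defined over an algebraically closed $E'\subseteq E$ of transcendence degree one.

By Lemma \ref{indep}, $E'$ is contained in every field of definition of $\rho_\s$. In particular $E'\subseteq\overline{k(x)}$. As $\rho_\s$ extends to $G_{k(x)}$, this group preserves $E'$. Take $e\in E'-\F$. The coefficients of its minimal polynomial over $k(x)$ lie in $E'$, and one of them is not in $\F$. That coefficient is a parameter. Finally, for any parameter $u$ the field $\overline{\F(u(x))}$ contains $E'$, so it equals $E'$.
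\end{proof}

\subsection{End of the proof}
By Fact \ref{ambrosi}(1), it is enough to prove Theorem \ref{A} without the words ``$\NS$-generic''. Suppose this fails for some $d$. Exhaust the countable sets $X(\kb)$ and $\kb$ by increasing finite subsets $S_m$ and $\Sigma_m$. There are points $x_m\notin S_m$ of degree $\leq d$ with $[\Pi_\eta:\Pi_{x_m}]>m$, and such that no $u_i(x_m)$ has the form $c^{p^n}$ with $c\in\Sigma_m$.

The point $x=(x_m)\in X(\Omega)$ lies above $\eta$, and $[\ks(x):\ks]\leq d$. Use it as base point. For a field $k(x)\subseteq L\subseteq\Omega$, let $\Pi_L$ be the image of $G_L$ in $\Pi_\eta$. Put
$$H=\Pi_{\ks\kb(x)},\qquad\mathfrak h=\Lie\Pi_{\ks\F(x)},\qquad\mathfrak n=\Lie\Pi_{\cK(x)}.$$

\subsubsection{Step 1: $H$ is not open in $\Pi$, and $\mathfrak h\neq\g$}
The image of $G_{\ks(x)}$ in $G_k$ is open. So if either claim failed, $\Pi_{\ks(x)}$ would be open in $\Pi_\eta$. Its Frattini subgroup would then be open \cite[10.6]{Ser}, and would contain an open normal subgroup $P$ of $\Pi_\eta$.

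For a point $y$, the conjugacy class of $\Pi_yP$ is determined by which subcovers of the $\Pi_\eta/P$-cover have a $k(y)$-point above $y$. By \L o\'s's theorem, $\Pi_{x_m}P$ is conjugate to $\Pi_{\ks(x)}$ for almost all $m$. By the choice of $P$, so is $\Pi_{x_m}$. This contradicts $[\Pi_\eta:\Pi_{x_m}]>m$.

\subsubsection{Step 2: $x$ is algebraic over $\cK$, and $\mathfrak n\subseteq\Lie H\subseteq\mathfrak h$}
Choose an open pro-$\ell$ subgroup $U_0\subseteq\Pi$. By Step 1 there is a chain $U_0\supset U_1\supset\cdots$ with successive indices $\ell$ and intersection $H\cap U_0$. Let $C_n$ be the corresponding smooth projective curves over $\kb$, and let $y_n\in C_n(\Omega)$ be the distinguished lift of $x$. The degree $e$ of $y_n$ over $\ks\,\kb$ is at most $d'=d[\Pi:U_0]$.

By Proposition \ref{gonality}, $C_n$ has gonality $>2d'$ for large $n$. We use the observation of \cite{AH,Frey}. The map $\mathrm{Sym}^eC_n\to\Pic^eC_n$ is injective. Its image $W$ contains no translate $[D]+A$ of a nonzero abelian variety. For otherwise the sums $D_a+D_{-a}$, with $D_a$ effective in the class $[D]+a$, would give infinitely many members of $|2D|$.

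The point $y_n$ defines an effective divisor of degree $e$ over $\ks\,\kb$. By Lemma \ref{ultra}(3) its class is $\cK$-rational. By injectivity the divisor is fixed by $\Aut(\Omega/\cK)$. Thus $y_n$ has at most $d'$ conjugates over $\cK$. So $x$ is algebraic over $\cK$, and $\Pi_{\cK(x)}\cap U_n$ has index $\leq d'$ in $\Pi_{\cK(x)}$. Letting $n$ grow gives the claim.

\subsubsection{Step 3: Splitting the monodromy}
Choose distinct fields $E_0=\kb,E_1,\dots,E_s$ among the $E_\nu$ such that $x$ is algebraic over $E=E_0\cdots E_s$. Write $E_i=\phi_i(\kb)$, with $\phi_0$ the identity. Put $K_i=\phi_i(K)$ and $L=K_0\cdots K_s(x)$.

By Lemma \ref{ultra}(1), $\cK$ is a regular extension of $E$, so $\Pi_{E(x)}=\Pi_{\cK(x)}$. For the same reason $E$ is normal over $K_0\cdots K_s$ with group $\prod G_{K_i}$. Since $L$ is finitely generated over $K(x)$, we have $\Lie\Pi_L=\g$. As $\Pi_{E(x)}$ is normal in $\Pi_L$, the subalgebra $\mathfrak n$ is an ideal of $\g$. It lies in $\g^{\geo}$.

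Let $\s$ be a simple ideal of $\g$ not contained in $\mathfrak n$. Then $\rho_\s$ has finite image on $G_{E(x)}$. So, over a finite extension of $L$, it factors through a product of open subgroups of the $G_{K_i}$. The Lie algebras of their images are commuting ideals of $\s$ with sum $\s$. Exactly one of them is nonzero. Hence, over a further finite extension of $L$, $\rho_\s$ factors through an open subgroup of a single $G_{K_i}$. Grouping the ideals $\s$ according to $i$ gives
$$\g=\mathfrak n\oplus\g_0\oplus\dots\oplus\g_s .$$

Now $\rho_\s$ is defined over $\kb$ exactly when it has finite image on $G_{\kb(x)}$. With Lemma \ref{indep} this shows that $\g_0=\g^{\cst}$. Moreover $L\subseteq\ks\F(x)$, and $G_{\ks\F(x)}$ has open image in each $G_{K_i}$ by Lemma \ref{ultra}(2). So $\mathfrak h$ projects onto each $\g_i$.

\subsubsection{Step 4: Conclusion}
By Lemma \ref{descent}, for $i\geq1$ every simple ideal of $\g_i$ is isotrivial, and its parameters satisfy $u(x)\in E_i$. The field $\kb(x)$ has transcendence degree one over $\kb$. So by Lemma \ref{ultra}(1) there is at most one $i\geq1$ with $\g_i\neq0$.

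By Steps 1 and 2, $\mathfrak h/\mathfrak n$ is a proper subalgebra of $\g/\mathfrak n$. It projects onto $\g_0$, so such an $i$ exists. By Goursat's lemma, $\g_0$ and $\g_i$ have an isomorphic simple ideal. Thus $\g_i$ contains one of the $\s_j$, and $u_j(x)=\phi_i(c)$ for some $c\in\kb$. This means that $u_j(x_m)=c^{p^{n_m}}$ for almost all $m$. Once $c\in\Sigma_m$, this contradicts the choice of $x_m$. \qed

\section{Proof of Theorem \ref{B}}
In this section $k$ is algebraically closed of characteristic $p$.

\subsection{Preliminary remarks}
A \emph{semistable family} is a morphism from a smooth connected projective variety onto a smooth projective curve, whose generic fibre is smooth and geometrically connected and whose closed fibres are reduced strict normal crossings divisors.

\begin{fact}\label{alteration}
Let $Y_0\to X_0$ be a surjection from an integral proper variety to a smooth projective curve. There are a finite cover $X'\to X_0$, a semistable family $Y'\to X'$ and an alteration $Y'\to Y_0$ over $X_0$.
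\end{fact}

This is de Jong's semistable alteration theorem \cite[\S\S6, 8]{dJ}. In this form it follows from the log smooth alteration of \cite[Theorem 3.5]{IT} and the subdivision theorem of \cite{KKMS}.

\begin{lemma}\label{test}
Let $f:Y\to X$ be proper with $X$ irreducible, and let $x\in X$. Let $S\to Y_{\eb}$ be a morphism from a smooth proper connected variety. There are a semistable family $Y'\to X'$ over an algebraically closed extension $k'$ of $k$, an open subset $U\subseteq X'$, a point $x'\in U(k')$ and compatible maps $U\to X$, $Y'_U\to Y$, such that:
\begin{enumerate}
\item $x'$ maps to $x$, and the generic point $\eta'$ maps to $\eta$;
\item $Y'_{\eb'}\to Y_{\eb}$ factors through an alteration $Y'_{\eb'}\to S_{\eb'}$.
\end{enumerate}
If $X$ is proper one can take $U=X'$.
\end{lemma}

\begin{proof}
Take $k'$ containing $k(x)$ and $k(\eta)$. Join the two resulting points of $X_{k'}$ by the image of a smooth connected curve $U_0$, proper if $X$ is. After a finite cover, $S\to Y$ is defined over $k'(U_0)$. By Nagata compactification, $S$ has an integral proper model over the compactification of $U_0$ whose restriction to $U_0$ maps to $Y$. Apply Fact \ref{alteration}.
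\end{proof}

\begin{fact}\label{invariant}
Let $f:Y\to X$ be a proper morphism of smooth varieties and let $U\subseteq X$ be a dense open subset. If $f$ is smooth over $U$, or if $X$ is a curve, then $H^2(Y)\to H^0(U,R^2f_*\Ql(1))$ is surjective.
\end{fact}

This is the invariant cycle theorem. It follows from the decomposition theorem \cite[5.3.8, 5.4.5]{BBD}. Over a curve, the latter says that $Rf_*\Ql$ is a sum of shifts of punctual sheaves and of sheaves $j_*\mathcal V$ with $\mathcal V$ lisse on a dense open subset.

The next lemma is a standard weight argument; see \cite{SS} for related results on singular schemes.

\begin{lemma}\label{glue}
Let $D=\bigcup D_i$ be a strict normal crossings divisor in a smooth projective $\F$-variety $Y$, and let $\xi\in H^2(Y)$.
\begin{enumerate}
\item If all $\xi|_{D_i}$ vanish, then $\xi|_D=0$.
\item If all $\xi|_{D_i}$ are algebraic, then $\xi|_D$ comes from $\Pic(D)\otimes\Ql$.
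\end{enumerate}
\end{lemma}

\begin{proof}
The images of $H^2(Y)$ and $\Pic(D)$ span a subspace of $H^2(D)$ of pure weight $0$. By Mayer--Vietoris, the kernel of $H^2(D)\to\bigoplus H^2(D_i)$ has negative weights. So that subspace injects into $\bigoplus H^2(D_i)$, which gives (1).

In (2), the family $(\xi|_{D_i})$ is a $\Ql$-combination of families of line bundles $(L_i)$ whose N\'eron--Severi classes agree on the $D_i\cap D_j$. Over $\F$ the bundles $L_i\otimes L_j^{-1}$ on $D_i\cap D_j$ are torsion, so after taking a power they are trivial. The cocycle condition on triple intersections then holds up to elements of $\F^\times$, which are roots of unity. Hence a power of $(L_i)$ comes from $D$. The injectivity above gives (2).
\end{proof}

\subsection{The proof}
By Lemma \ref{test}, Fact \ref{invariant} and push-forward along alterations, we may assume in each of the two steps below that $f$ is a semistable family, that $x\in X(k)$ and that $\xi\in H^2(Y)$.

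\subsubsection{Step 1: The case where $\xi_{\xb}$ comes from $\Pic(Y_{\xb})\otimes\Ql$}
After scaling, $\xi$ is an integral class whose restriction to $Y_x$ comes from $\Pic(Y_x)\otimes\Z_\ell$. Its images in the groups $\Br(Y)[\ell^n]$ vanish on $Y_x$. By Theorem \ref{C}, the image of $\xi$ in the Tate module $T_\ell\Br(Y_{\eb})$ is torsion, hence zero. By the Kummer sequence, $\xi_{\eb}$ is algebraic.

\subsubsection{Step 2: Spreading out}
Now assume only that $\xi$ is algebraic on the components $D_i$ of $Y_x$. Spread out to $\mathcal Y\to\mathcal X\to T$, with $T$ a smooth connected $\F$-variety and $\mathcal Y,\mathcal X$ smooth and projective over $T$. Arrange that $x$ is a section, that $Y_x$ extends to a relative strict normal crossings divisor $\mathcal D=\bigcup\mathcal D_i$, and that generators of $\NS(D_i)$ extend to $\mathcal D_i$.

The group $\pi_1(T)$ acts semisimply on $H^2(Y)$ and $H^2(D_i)$ \cite[3.4.1]{Del}, and it fixes $\xi|_{D_i}$. So the projection $\xi_0$ of $\xi$ to the invariants has the same restriction to each $D_i$ as $\xi$. The cohomology sheaves of $\mathcal Y$, $\mathcal D$ and $\mathcal D_i$ over $T$ are lisse. Hence Lemma \ref{glue}(1), applied at a closed point $t\in T$, shows that $\xi-\xi_0$ vanishes on $Y_x$. It therefore vanishes on $Y_{\eb}$.

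By Fact \ref{invariant}, $\xi_0$ lifts to $H^2(\mathcal Y)$. The lift is algebraic on each $\mathcal D_{i,t}$. By Lemma \ref{glue}(2) its restriction to $\mathcal D_t$ comes from $\Pic(\mathcal D_t)\otimes\Ql$. Apply the case of the theorem proved in Step 1 to $\mathcal Y\to\mathcal X$ and the point $x(t)$. It shows that $\xi_0$ is algebraic on $Y_{\eb}$. \qed

\part{Applications}\label{two}

\section{Proofs of the corollaries}

\subsection{Proof of Corollary \ref{count}}
Pass to a finite \'etale cover on which Theorem \ref{A} applies. This changes neither the Lie algebras nor the ranks, and it multiplies degrees by a bounded amount. Under LU we have $r=0$, which gives (1).

For (2), an element $c\in\Sigma\cap\F$ accounts for finitely many points. Any other $c$ has positive height. If $u_i(x)=c^{p^n}$ and $x$ has height $\leq h$, then $p^n=O(h)$. So there are $O(\log h)$ values of $n$, and boundedly many $x$ for each. \qed

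\subsection{Proof of Corollary \ref{uniform}}
Each of the groups is finite by $T(Y_x,\ell)$. By Theorem \ref{A} on a finite \'etale cover, all but finitely many $x$ of degree $\leq d$ are $\NS$-generic, with $\Pi_x$ of bounded index. This leaves finitely many possibilities for $\Pi_x$. For such $x$, the Kummer sequence identifies $\Br(Y_{\xb})[\ell^\infty]$ equivariantly with $\Br(Y_{\eb})[\ell^\infty]$. The divisible subgroup of the latter has finite index, and $G_{k(x)}$ acts on it through $\Pi_x$. \qed

\subsection{Proof of Corollary \ref{tate}}
Spread $f$ out to a proper morphism $\mathcal Y\to\mathcal X$ of smooth varieties over a finite field, with $\mathcal X$ geometrically connected. By Fact \ref{invariant}, a Galois-invariant class on $Y_{\eb}$ lifts to $\xi\in H^2(\mathcal Y_\F)$. We may take $\xi$ in the generalized eigenspace of Frobenius for the eigenvalue $1$. Its pullback to $Z$ then generates a unipotent representation of $G_{k'}$.

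By the Hodge index theorem, the divisor classes have a Galois-stable complement in $H^2(Z_{\xb})$. By $T(Z,\ell)$ the complement has no invariants, hence no unipotent subrepresentation. So $\xi_{\xb}$ is algebraic, and Theorem \ref{B} applies. \qed

\subsection{Proof of Corollary \ref{padic}}
For $Z$ smooth and proper over an algebraically closed field there is a functorial exact sequence \cite[II, 5.5, 5.8]{Ill}
$$0\to\NS(Z)\otimes\Q_p\to H^2_{\mathrm{crys}}(Z)_\Q^{F=p}\to T_p\Br(Z)\otimes\Q\to0 .$$
By Theorem \ref{C}, $\xi|_{Y_{\eb}}$ lies in $\NS(Y_{\eb})\otimes\Q_p$. It is Galois-invariant, so it is the restriction of some $z\in\Pic(Y)\otimes\Q_p$. Extend scalars so that $\eb$ becomes a closed point of $U$. Then $\xi-z$ defines a horizontal section of a convergent isocrystal on $U$ which vanishes at a point. It is zero by \cite[Theorem 4.1]{Og}. \qed

\part{Brauer classes that vanish on a fibre}\label{three}

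\section{Preliminaries}

\subsection{Notation}\label{notation}
By Lemma \ref{test} it is enough to prove Theorem \ref{C} for a semistable family $f:Y\to X$ over $k$ and a point $x\in X(k)$. Indeed, the Brauer group of a smooth variety injects under extension of algebraically closed fields, and the kernel of pullback to a smooth alteration is killed by the degree. By Tsen's theorem we may assume that the relative dimension $d$ is at least $2$.

Let $\cO(1)$ be the square of a very ample bundle on $Y$. Let $H$ be its class and $\delta$ the degree of the fibres. Choose general sections $z_1,\dots,z_{d-1}$, and put
$$\cC=V(z_1,\dots,z_{d-1}),\qquad\cC_q=V(z_1^q,\dots,z_{d-1}^q).$$
By Bertini, $\cC$ is a smooth surface. It is transverse to the strata of the singular fibres and to one smooth fibre. At a point of a smooth fibre, the $2$-jets of $(z_i)$ that define a singularity other than a node have codimension at least $(d-1)+2+1>\dim Y$. So all fibres of $\cC\to X$ are connected nodal curves, and the generic one is smooth. The sheaf $\cO_{\cC_q}$ has a filtration with $q^{d-1}$ quotients $\cO_\cC(-j)$, where $0\leq j\leq(d-1)(q-1)$. In particular it is flat over $X$.

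Fix a smooth hyperplane section $X_*\subseteq\cC$ avoiding the nodes. A \emph{cover} is a finite map $\pi:X'\to X_*\to X$ from a smooth connected curve. We write $n$ for its degree and $e_w$ for the ramification index at $w\in X'$.

The surface $\cC'=\cC\times_XX'$ is normal, with local equations $uv=s^{e_w}$ at the nodes. So its Weil divisors have rational intersection numbers. It has a tautological section $\sigma$, pulled back from $X_*$, which avoids the nodes. Let $\omega$ be its relative canonical class. We write $f$ for all projections to $X'$.

The letter $\kappa$ denotes positive constants that depend only on the data fixed in this subsection.

\subsection{Twisted sheaves}\label{twisted}
We use the following facts; see \cite{Lie} and \cite[Chapter 4]{CTS}. A gerbe is chosen for each Brauer class.
\begin{itemize}
\item A class vanishes if and only if it has a twisted line bundle.
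\item Every $\alpha\in\Br(Y)$ has a twisted vector bundle $G$ of rank $R>0$.
\item Over a field, the least rank $r$ of a nonzero twisted vector space is the index, and the order of the class divides $r$. The endomorphisms of such a space form a central division algebra of degree $r$.
\end{itemize}

Let $q$ be a power of $p$, and let $q\beta=\alpha$, with a chosen identification of gerbes. For a $\beta$-twisted line bundle $M$ on a $Y$-scheme put
$$c_1(M)=\tfrac1{qR}\,c_1(G^\vee\otimes M^q)\in\Pic\otimes\Q .$$
This commutes with pullback, and $c_1(M\otimes L)=c_1(M)+c_1(L)$ for untwisted $L$. The case $q=1$ defines $c_1$, and so degrees, of $\alpha$-twisted line bundles. For reflexive sheaves on $\cC'$ we use the regular locus.

Let $T\subseteq T'$ be a closed immersion of $Y$-schemes such that all local sections of its ideal have zero $q$-th power. The $q$-power Frobenius of $T'$ factors through a map $\varphi:T'\to T$, functorially in the pair. Frobenius raises cocycles to the $q$-th power. So $\varphi^*$ takes $\beta$-twisted sheaves on $T$ to $\alpha$-twisted sheaves on $T'$. For a line bundle, $(\varphi^*M)|_T=M^q$.

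\subsection{Two computations at a node}
\begin{lemma}\label{node}
\leavevmode
\begin{enumerate}
\item Let $I$ be a reflexive module of rank one over $k[[u,v,s]]/(uv-s^e)$. Its pullback by the $q$-power Frobenius, modulo torsion, has colength $\leq eq^2$ in its reflexive hull.
\item Let $O_w$ be the completed local ring of a cover at a point $w$ above $x$. Let $t$ be a uniformizer of $X$ at $x$, and let $\varpi\in O_w$ be a nonzero non-unit. If two sections $c,c'$ of $\cC_{O_w}$ agree modulo $t\varpi$, then $c-c'$ is Cartier and $\cO(c-c')$ is trivial modulo $\varpi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may take $I=(u,s^a)$ with $0\leq a<e$. The pullback modulo torsion is $(u^q,s^{aq})$. Its hull is spanned topologically by the monomials $u^is^j$ with $i\in\Z$, $j\geq0$ and $j+ei\geq aq$. Those outside $(u^q,s^{aq})$ have $j<aq$ and $j+ei<eq$. There are at most $aq\cdot q$ of them.

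(2) Both sections pass through one point $P$ of the closed fibre. Choose a formal coordinate $u$ on the fibre at $P$; at a node, choose it so that the equation is $uv=t$. Let $a,a'$ be the values of $u$ on $c,c'$, and put $g=(u-a)/(u-a')$. At a node let $b,b'$ be the values of $v$. There we have $a/a'\equiv1\pmod\varpi$ and
$$g=\frac a{a'}\cdot\frac{v-b}{v-b'} .$$
In both cases $g$ has divisor $c-c'$, and $g\equiv1\pmod\varpi$ at the generic point of each branch of the closed fibre. So modulo $\varpi$ the trivialization given by $g$ agrees with the tautological trivialization away from $P$.
\end{proof}

\section{A bound for the index}
Put $S=Y_{\eb}$. Let $C\subseteq C_q\subseteq S$ be the geometric generic fibres of $\cC$ and $\cC_q$. Define
$$A=\delta(2d+2)^d+1,\qquad\varepsilon=\frac1{6(2+d+A\delta)} .$$

\begin{proposition}\label{index}
Fix $\alpha$ and $G$. Suppose that for infinitely many $q$ there is an $\alpha$-twisted line bundle $\cL$ on $C_q$ with
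$$\deg\cL|_C\leq5\varepsilon\delta q\qquad\text{and}\qquad\Hom(G|_{C_q},\cL)\neq0 .$$
Then the index $r$ of $\alpha$ over the function field of $S$ is less than $A$.
\end{proposition}

\begin{proof}
Suppose $r\geq A$. Take $q$ large and put $b=\lceil5\varepsilon q\rceil$. Terms $O(1)$ are independent of $q$.

\emph{Step 1: A sheaf of rank $r$.} Let $O$ be the local ring of $S$ at the generic point of $C$. By Nakayama's lemma, of two twisted projective $O$-modules the one of smaller rank is a summand of the other. So all of them are sums of copies of a minimal one. Since $O$ is regular, every twisted coherent module has a finite projective resolution. Hence the minimal rank is $r$. Decompose $G_O$ into summands of rank $r$, and extend them to coherent subsheaves of $G|_S$.

Let $I$ be the ideal of $C$. The quotient $I^j\cL/I^{j+1}\cL$ is a sum of copies of $\cL|_C(-j)$, indexed by the $J\in[0,q)^{d-1}$ with $|J|=j$. For a fixed twisted sheaf $G'$ whose restriction to $C$ has rank $r'$, and any twisted line bundle $\Lambda$ on $C$, we have
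\begin{equation}\label{curvebound}
\dim\Hom(G',\Lambda)\leq r'\max(0,\deg\Lambda+O(1)).
\end{equation}
So a nonzero map $G\to\cL$ vanishes to order at most $b+O(1)\leq2b$ along $C$. Restrict it to a suitable one of our subsheaves, say $G_0$. We may assume that $G_0$ is the same for all $q$ considered. We get $s:G_0\to\cL$, of order at most $2b$ at the generic point of $C$.

\emph{Step 2: An endomorphism killing $s$.} Fix $a$ and maps $e_1,\dots,e_{r^2}:G_0(-a)\to G_0$ that are linearly independent at the generic point of $S$. Choose sections $z_0,z_d$ of $\cO_S(1)$ with no common zero on $C$. Put
$$y=z_1/z_0,\qquad w=(z_2/z_1,\dots,z_{d-1}/z_1,\ z_d/z_0).$$
These $d$ functions form a transcendence basis, over which the function field of $S$ has degree $\delta$. Each becomes a section of $\cO(2)$ when multiplied by $z_0z_1$.

Let $c=\lceil Ab/r\rceil\leq b$. The maps
$$(z_0z_1)^{db}\,y^jw^Je_i:G_0(-a-2db)\to G_0,\qquad0\leq j<c,\quad J\in[0,b)^{d-1},$$
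span a space of dimension $r^2cb^{d-1}\geq rAb^d$. On the other hand, \eqref{curvebound} gives
$$\dim\Hom(G_0,\cL(a+2db))\leq r\delta\sum_{J\in\mathbb N^{d-1}}\max\big(0,(2d+2)b-|J|\big)<rAb^d .$$
So some nonzero element of this space has zero composite with $s$. Up to the unit $z_0$ it equals $z_1^{db}\psi$, where
$$\psi=\sum_iP_i(y)\,e_i/z_0^a,$$
and the $P_i$ are polynomials of degree $<c$ over the field $F=\overline{k(\eta)}(w)$.

\emph{Step 3: A zero estimate.} Let $v$ be the order of vanishing along $C$, and $O_v$ its valuation ring. The residues of the functions $w$ are algebraically independent, so $v$ is trivial on $F$. View the function field of $S$ as that of a curve over $F$, with $v$ as one of its places.

The element $\psi$ is nonzero in a division algebra, so $\Nrd\psi\neq0$. The reduced norm is a form of degree $r$ in the $P_i(y)$ with fixed coefficients. So its polar divisor on this curve has degree at most $rc\delta+O(1)$. Therefore
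$$v(\Nrd\psi)\leq A\delta b+O(1).$$

Now pull back to $O_v$, where $\cL$ becomes invertible over $O_v/\mathfrak m_v^q$. Multiplying $s\,z_1^{db}\psi=0$ on the right by the adjugate of $\psi$ gives $s\,z_1^{db}\Nrd\psi=0$. Hence
$$q\leq2b+db+A\delta b+O(1)=\tfrac56q+O(1),$$
which is absurd.
\end{proof}

\section{Approximation on the family of curves}
The point of the next proposition is that the order of contact can be made much larger than the height $h$, uniformly in the Brauer class.

\begin{proposition}\label{approx}
There is a constant $\kappa$ with the following property. Let $\lambda>0$, and let $m$ be large in terms of $\lambda$. Let $\alpha,G,\beta,q$ be as in Section \ref{twisted}. Let $N$ be a $\beta$-twisted line bundle on $\cC\times_Xmx$ such that $|c_1(N)\cdot\Gamma|\leq H\cdot\Gamma$ for every component $\Gamma$ of $\cC_x$.

Then there are a cover $\pi:X'\to X$ of degree $n$, a number $h\geq n$, an effective divisor $Z\leq m\pi^*x$, and a $\beta$-twisted reflexive sheaf $\cM$ of rank one on $\cC'$, such that:
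\begin{enumerate}
\item $\cM$ is invertible near $\cC\times_XZ$, and isomorphic to $N$ on it;
\item $\deg Z\geq\lambda h$;
\item $c_1(\cM)^2\geq-\kappa h$, and $|c_1(\cM)\cdot D|\leq\kappa h$ for $D=H,\omega,\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: Local targets.} Fix an integer $g\geq1$ at least equal to the genus of $C$. Let $\mu$ be the degree of $N$ on $\cC_x$, so that $|\mu|\leq\delta$. Since $H^2(\cC_x,\cO)=0$, Grothendieck's existence theorem lifts $N$ to a twisted line bundle $N^\sharp$ over the completed local ring of $X$ at $x$.

By Tsen's theorem there is a $\beta$-twisted line bundle on $C$. Comparison with $N^\sharp$ shows that its degree lies in $\mu+\Z$. As $\Pic^0(C)$ is divisible, we can twist it to a bundle $M_0$ with
$$c_1(M_0)=\tfrac{\mu+g}\delta H\quad\text{in }\Pic(C)\otimes\Q .$$
It is defined over the function field of a cover $X_1$. At each $w\in X_1$ above $x$, the bundle $M_0\otimes(N^\sharp)^{-1}$ over the completed function field has degree $g$, so it is effective. After enlarging $X_1$, there are sections $y_{w,1},\dots,y_{w,g}$ of $\cC_{O_w}$ such that
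\begin{equation}\label{target}
M_0\simeq N^\sharp\Big(\sum_iy_{w,i}\Big)\quad\text{on the generic fibre of }\cC_{O_w}.
\end{equation}

\emph{Step 2: A negative curve.} Let $\cC^g$ be the $g$-fold fibre product over $X$. Let $\Theta$ be the sum of the $g$ pullbacks of $H$ and of the class of a fibre. Fix an integer $a\geq\lambda+1$. We require that $m>a^{g+1}\Theta^{g+1}$.

Let $n_1$ be the degree of $X_1$. The variety $W=\cC^g\times_XX_1$ is integral and Cohen--Macaulay, of dimension $g+1$. Restrict the sections $(y_{w,i})_i$ to the pullback of $mx$. They define a finite subscheme $\Xi\subseteq W$ of length $mn_1$. Blow it up, and let $E$ be the exceptional divisor. In a Cohen--Macaulay local ring the multiplicity of an ideal of finite colength is at least that colength. So
$$(a\Theta-E)^{g+1}\leq n_1\big(a^{g+1}\Theta^{g+1}-m\big)<0 .$$
By Kleiman's theorem, $a\Theta-E$ is negative on some integral curve.

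Locally on $X_1$, the ideal of $\Xi$ is generated by a function on $X_1$ and by linear forms for the Segre embedding. So $a\Theta-E$ is nef on the fibres over $X_1$, and the curve dominates $X_1$. Let $X'$ be its normalization. It is a cover, and it comes with sections $c_1,\dots,c_g$ of $\cC'$. Put
$$h=\Theta\cdot X'=n+\sum_iH\cdot c_i .$$
The preimage $Z_0$ of $\Xi$ in $X'$ satisfies $Z_0\leq m\pi^*x$ and $\deg Z_0>ah$. On $Z_0$ the sections $c_i$ agree with the pullbacks of the $y_{w,i}$. Let $Z$ be the positive part of $Z_0-\pi^*x$. Then $\deg Z\geq(a-1)h$, which gives (2).

\emph{Step 3: The sheaf.} Let $\cM$ be a reflexive extension of $M_0(-\sum c_i)$ to $\cC'$. We are free to modify it by vertical Weil divisors. For $w\in Z$, Lemma \ref{node}(2) shows that $N^\sharp(\sum y_{w,i}-\sum c_i)$ is invertible on $\cC_{O_w}$ and restricts to $N$ over $Z$. By \eqref{target} it has the same generic fibre as $\cM$. We modify $\cM$ to agree with it, which gives (1).

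We have
\begin{equation}\label{class}
c_1(\cM)=\tfrac{\mu+g}\delta H-\sum c_i+V,
\end{equation}
with $V=\sum_wV_w$ a vertical $\Q$-divisor. At singular fibres with $w\notin Z$, modify $\cM$ so that the coefficients of $V_w$ lie in $[0,1)$.

Let $w\in Z$ and let $\Gamma$ be a component of the fibre. Since $0\leq c_i\cdot\Gamma\leq1$, the hypothesis on $N$ and \eqref{class} give $|V_w\cdot\Gamma|\leq\kappa$. The intersection matrix of this fibre is $1/e_w$ times that of $\cC_x$, whose kernel is spanned by the whole fibre. So, up to a multiple of the fibre, the coefficients of $V_w$ are bounded by $\kappa e_w$.

Thus $V$ is numerically equivalent to $V'+\theta\cdot(\text{fibre})$. Here $V'$ lies over a fixed finite subset of $X$, and its coefficients at $w$ are bounded by $\kappa e_w$. After twisting by a multiple of a smooth fibre away from $Z$, we have $0\leq\theta<1$.

\emph{Step 4: The estimates.} The $e_w$ above a point of $X$ add up to $n$. Hence $|V^2|$, $|V\cdot c_i|$ and $|V\cdot D|$ are at most $\kappa n$.

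The classes $D$ come from the fixed surface $\cC\times_XX_*$, on which $\kappa H\pm D$ is ample. So $|c_i\cdot D|\leq\kappa h$ and $|H\cdot D|\leq\kappa n$.

Distinct sections meet non-negatively. The minimal resolution of $\cC'$ is crepant, so the strict transform $\widetilde c_i$ satisfies $c_i^2\geq\widetilde c_i^{\,2}=-\omega\cdot c_i$. Now (3) follows from \eqref{class}. None of the constants involves $\lambda$ or $m$.
\end{proof}

\section{Proof of Theorem \ref{C}}
Let $\lambda$ be a constant to be specified in Step 4. It will depend only on the data of Section \ref{notation}. Fix a power $m$ of $p$ for which Proposition \ref{approx} holds. For an effective divisor $Z$ on $X$ or on a cover, write $Y_Z=Y\times_XZ$.

\subsection{Step 1: The pigeonhole principle}
Let $B=\ker(\Br(Y)\to\Br(Y_x))$. The $p$-primary part of $\Br(Y)$ is the direct sum of finitely many copies of $\Q_p/\Z_p$ and a group of finite exponent \cite[Appendix]{Sko}. So $B'=p^eB$ is $p$-divisible for some $e$.

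Let $\alpha\in B'$, and choose $G$. For each power $q$ of $p$, choose $\gamma\in B'$ with $mq\gamma=\alpha$, and put $\beta=m\gamma$. There is a $\gamma$-twisted line bundle on $Y_x$. Its pullback by the $m$-power Frobenius is a $\beta$-twisted line bundle $N$ on $Y_{mx}$.

In the same way, the $m$-th power of any line bundle on $Y_x$ lifts to $Y_{mx}$. So $\Pic(Y_{mx})$ maps onto a lattice of full rank in the real space of numerical divisor classes of $Y_x$. The classes $\nu$ with $\varepsilon H\pm\nu$ ample form a neighbourhood of $0$. By Dirichlet's theorem there is an integer $J$, independent of $\alpha$ and $q$, such that $jc_1(N)+c_1(L)$ lies in this neighbourhood for some $1\leq j\leq J$ and some $L\in\Pic(Y_{mx})$.

One value of $j$ occurs for infinitely many $q$. Keep only those $q$, and replace $(\alpha,G,\beta,N)$ by $(j\alpha,G^{\otimes j},j\beta,N^j\otimes L)$. Now
\begin{equation}\label{small}
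\varepsilon H\pm c_1(N)\text{ is ample on }Y_x .
\end{equation}
We shall show that the new $\alpha$ has index $<A$ on $S$. Since $\Br(S)$ injects into the Brauer group of the function field, it will follow that $p^e\,J!\,A!$ kills the image of $B$.

From now on $q$ is large in terms of $\alpha$ and $G$, and $b=\lceil3\varepsilon q\rceil$. Apply Proposition \ref{approx} to $N$. On $\cC_q\times_XX'$ let $\cF$ be the quotient of
$$G^\vee\otimes(\varphi^*\cM)(b)$$
by its largest subsheaf of finite length. It is an untwisted sheaf, locally free outside a finite set, and flat over $X'$.

On $C$, the restriction of $(\varphi^*\cM)(b)$ has degree between $0$ and $5\varepsilon\delta q$, by \eqref{small}. So by Proposition \ref{index} it suffices to prove that $f_*\cF\neq0$. Suppose that $f_*\cF=0$. Let $\tau$ be the length of the torsion of $R^1f_*\cF$.

\subsection{Step 2: A lower bound for $\tau$}
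Let $\mathcal E=G^\vee\otimes(\varphi^*N)(b)$, a vector bundle on $Y_{mqx}$, and let $E=\mathcal E|_{Y_x}$. Fix an $\alpha$-twisted line bundle $N_*$ on $Y_x$, independent of $q$. By \eqref{small},
$$E=(G^\vee\otimes N_*)\otimes P\otimes\cO(\lfloor\varepsilon q\rfloor)$$
with $P$ a nef line bundle.

By Fujita's vanishing theorem \cite{Fuj}, there is $j_0$ such that $G^\vee\otimes N_*\otimes P(j)$ has no higher cohomology for all $j\geq j_0$ and all nef $P$. For $j=j_0+d$ this bundle is then $0$-regular, hence globally generated. As $Y_x$ is reduced, it contains $\cO^R$. We conclude that
$$H^i(E)=0\quad(i>0),\qquad h^0(E)\geq R\,(\varepsilon q/2)^d/d!\,.$$
The pullback of $\mathcal E$ to $Y_{qZ}$ is an iterated extension of $q\deg Z$ copies of $E$. So its space of sections has dimension $h^0(E)\,q\deg Z$.

These sections restrict injectively to $\cC_q\times_XqZ$. Since $\cC_q$ is flat over $X$, it is enough to check this on $Y_x$. Let $I$ be the ideal of $\cC_x$ in $Y_x$. For $j\geq q$, the bundle $N^q(b-j)$ has degree at most $-(1-5\varepsilon)q$ on every component of the reduced curve $\cC_x$. As $G$ is fixed, $H^0(E\otimes I^j/I^{j+1})=0$. So a section of $I^qE$ vanishes near $\cC_x$. It is zero because $Y_x$ is reduced and $\cC_x$ meets all its components.

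By Proposition \ref{approx}(1), $\cF$ and $\mathcal E$ are isomorphic on $\cC_q\times_XqZ$. Since $f_*\cF=0$, the sections of this restriction inject into the torsion of $R^1f_*\cF\otimes\cO(-qZ)$. Therefore
\begin{equation}\label{lower}
\tau\geq\frac{(\varepsilon/2)^d}{d!}\,\lambda\,Rq^{d+1}h .
\end{equation}

\subsection{Step 3: An upper bound for $\tau$}
The degree of a coherent sheaf on $X'$ includes the length of its torsion. Put $\deg Rf_*=\deg f_*-\deg R^1f_*$. Let $Q$ be $R^1f_*\cF$ modulo torsion. Then
\begin{equation}\label{tau}
\tau=-\deg Rf_*\cF-\deg Q .
\end{equation}
The filtration of $\cO_{\cC_q}$ induces a filtration of $\cF$ with $q^{d-1}$ quotients. Let $\mathcal G$ be one of them. It surjects, with kernel of finite length, onto $G^\vee\otimes\cM_q(j)$ for some $j$ with $-(d-1)q\leq j-b\leq0$. Here $\cM_q$ is the pullback of $\cM$ by the $q$-power Frobenius of $\cC'$, modulo torsion. Note that $|j|\leq dq$.

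\subsubsection{The first term}
Let $\widetilde\cC\to\cC'$ be the minimal resolution. It has at most $\kappa n$ exceptional curves, all $(-2)$-curves. Extend $\cM_q(j)$ from the regular locus to a twisted line bundle $\widetilde L$ on $\widetilde\cC$. We can do so in such a way that
$$c_1(\widetilde L)=q\,c_1(\cM)+jH+\Phi,$$
where $\Phi$ is exceptional with coefficients in $[0,1)$. Then $\Phi^2\geq-\kappa n$, and $\Phi$ is orthogonal to all pullbacks. Proposition \ref{approx}(3) gives
$$c_1(\widetilde L)\cdot(c_1(\widetilde L)-\omega)\geq-\kappa q^2h .$$
Let $\mathrm{ch}_2$ denote the degree of $\mathrm{ch}_2(G^\vee\otimes G)$ on $\cC$. By Riemann--Roch,
$$\deg Rf_*(G^\vee\otimes\widetilde L)=\frac R2\,c_1(\widetilde L)\cdot(c_1(\widetilde L)-\omega)+n\Big(\frac{\mathrm{ch}_2}{2R}+R\deg Rf_*\cO_\cC\Big).$$
The last bracket does not depend on $q$. So for large $q$ this degree is at least $-\kappa Rq^2h$.

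Pass from $\widetilde L$ to its underived direct image on $\cC'$, and then to the reflexive hull. Neither step decreases $\deg Rf_*$. By Lemma \ref{node}(1), $\cM_q(j)$ has colength at most $\kappa q^2n$ in that hull. Thus $\deg Rf_*\mathcal G\geq-\kappa Rq^2h$. Summing over the quotients,
\begin{equation}\label{first}
\deg Rf_*\cF\geq-\kappa Rq^{d+1}h .
\end{equation}

\subsubsection{The second term}
Say that a coherent sheaf on $X'$ is $\geq-\theta$ if all its nonzero locally free quotients have slope $\geq-\theta$. This property is preserved by extensions, and it passes to the target of a generically surjective map.

Put $a=d\delta q$. On $C$, the sheaf $\mathcal G(a\sigma)$ is the tensor product of $G^\vee$ with a twisted line bundle of degree at least $\delta q$. So it has no $H^1$, and
$$f_*\big(\mathcal G(a\sigma)/\mathcal G\big)\to R^1f_*\mathcal G$$
is generically surjective.

Fix a filtration of $G^\vee|_{X_*}$ by twisted line bundles; one exists by Tsen's theorem. Near $\sigma$ the sheaf $\cM$ is invertible. So the source above is an iterated extension of $Ra$ line bundles, with degrees of the form
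$$q\,c_1(\cM)\cdot\sigma+jH\cdot\sigma+i\sigma^2+n\,O(1),\qquad1\leq i\leq a,$$
where $O(1)$ depends only on $G$. For large $q$ these degrees are at least $-\kappa qh$.

So $R^1f_*\mathcal G$ is $\geq-\kappa qh$, and it has rank at most $Ra$. As $R^1f_*$ is right exact, $R^1f_*\cF$ is $\geq-\kappa qh$ and has rank at most $Raq^{d-1}$. Hence
\begin{equation}\label{second}
\deg Q\geq-\kappa Rq^{d+1}h .
\end{equation}

\subsection{Step 4: Conclusion}
By \eqref{tau}, \eqref{first} and \eqref{second}, for large $q$ we have
$$\tau\leq\kappa_0\,Rq^{d+1}h,$$
where $\kappa_0$ depends only on the data of Section \ref{notation}. Take $\lambda>\kappa_0\,d!\,(2/\varepsilon)^d$. This contradicts \eqref{lower}. So $f_*\cF\neq0$ for infinitely many $q$, and Proposition \ref{index} completes the proof. \qed

\begin{thebibliography}{KKMS73}
\bibitem[AH91]{AH} D. Abramovich, J. Harris, Abelian varieties and curves in $W_d(C)$, Compositio Math. 78, 1991.
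\bibitem[Amb18]{Amb} E. Ambrosi, Specialization of N\'eron-Severi groups in positive characteristic, arXiv:1810.06481.
\bibitem[And96]{And} Y. Andr\'e, Pour une th\'eorie inconditionnelle des motifs, Publ. Math. IH\'ES 83, 1996.
\bibitem[BBD82]{BBD} A. Beilinson, J. Bernstein, P. Deligne, Faisceaux pervers, Ast\'erisque 100, 1982.
\bibitem[Bos01]{Bost} J.-B. Bost, Algebraic leaves of algebraic foliations over number fields, Publ. Math. IH\'ES 93, 2001.
\bibitem[CC20]{CC} A. Cadoret, F. Charles, A remark on uniform boundedness for Brauer groups, Algebr. Geom. 7, 2020.
\bibitem[CP24]{CP} A. Cadoret, A. Pirutka, Uniform bounds for obstructions to the integral Tate conjecture, arXiv:2410.21010.
\bibitem[CT12]{CT1} A. Cadoret, A. Tamagawa, A uniform open image theorem for $\ell$-adic representations, I, Duke Math. J. 161, 2012.
\bibitem[CT13]{CT2} A. Cadoret, A. Tamagawa, A uniform open image theorem for $\ell$-adic representations, II, Duke Math. J. 162, 2013.
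\bibitem[CTS21]{CTS} J.-L. Colliot-Th\'el\`ene, A. Skorobogatov, The Brauer--Grothendieck group, Springer, 2021.
\bibitem[dJ96]{dJ} A. J. de Jong, Smoothness, semi-stability and alterations, Publ. Math. IH\'ES 83, 1996.
\bibitem[Del80]{Del} P. Deligne, La conjecture de Weil, II, Publ. Math. IH\'ES 52, 1980.
\bibitem[Fre94]{Frey} G. Frey, Curves with infinitely many points of fixed degree, Israel J. Math. 85, 1994.
\bibitem[Fuj83]{Fuj} T. Fujita, Vanishing theorems for semipositive line bundles, in Lecture Notes in Math. 1016, Springer, 1983.
\bibitem[Har68]{Har} R. Hartshorne, Cohomological dimension of algebraic varieties, Ann. of Math. 88, 1968.
\bibitem[Hru96]{Hru} E. Hrushovski, The Mordell--Lang conjecture for function fields, J. Amer. Math. Soc. 9, 1996.
\bibitem[Ill79]{Ill} L. Illusie, Complexe de de Rham--Witt et cohomologie cristalline, Ann. Sci. \'Ecole Norm. Sup. 12, 1979.
\bibitem[IT14]{IT} L. Illusie, M. Temkin, Expos\'e X: Gabber's modification theorem (log smooth case), Ast\'erisque 363--364, 2014.
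\bibitem[KKMS73]{KKMS} G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, Toroidal embeddings I, Lecture Notes in Math. 339, Springer, 1973.
\bibitem[LP17]{LP} C. Lazda, A. P\'al, Cycle classes in overconvergent rigid cohomology and a semistable Lefschetz $(1,1)$ theorem, arXiv:1701.05017.
\bibitem[Lie08]{Lie} M. Lieblich, Twisted sheaves and the period-index problem, Compos. Math. 144, 2008.
\bibitem[LMS14]{LMS} M. Lieblich, D. Maulik, A. Snowden, Finiteness of K3 surfaces and the Tate conjecture, Ann. Sci. \'Ec. Norm. Sup\'er. 47, 2014.
\bibitem[MS04]{MS} R. Moosa, T. Scanlon, $F$-structures and integral points on semiabelian varieties over finite fields, Amer. J. Math. 126, 2004.
\bibitem[Mor19]{Mor} M. Morrow, A variational Tate conjecture in crystalline cohomology, J. Eur. Math. Soc. 21, 2019.
\bibitem[Og84]{Og} A. Ogus, $F$-isocrystals and de Rham cohomology II, Duke Math. J. 51, 1984.
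\bibitem[Ser89]{Ser} J.-P. Serre, Lectures on the Mordell--Weil theorem, Vieweg, 1989.
\bibitem[SGA1]{SGA1} A. Grothendieck, Rev\^etements \'etales et groupe fondamental, Lecture Notes in Math. 224, Springer, 1971.
\bibitem[SS26]{SS} K. V. Shuddhodan, V. Srinivas, N\'eron--Severi groups of proper schemes over finite fields, arXiv:2607.11777.
\bibitem[Sko24]{Sko} A. Skorobogatov, Boundedness of the $p$-primary torsion of the Brauer group of products of varieties, with an appendix by A. Petrov, arXiv:2404.19150.
\bibitem[Sti09]{Sti} H. Stichtenoth, Algebraic function fields and codes, second edition, Springer, 2009.
\end{thebibliography}
\end{document}
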